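\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Be}{\mathbb B}
\newcommand{\Pp}{\mathbb P_+}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The van Dantzig problem beyond L\'evy exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A characteristic function $\mathcal F$ solves the van Dantzig problem if $t\mapsto 1/\mathcal F(it)$ is again a characteristic function. Konstantopoulos, Patie and Sarkar obtained entire solutions from Laplace exponents of spectrally negative L\'evy processes. Their power series can be formed from any Bernstein function, and their hypothesis is then a monotonicity condition on its L\'evy measure over the whole of $(0,\infty)$. We first show that it is enough to impose this condition on $(0,3)$, and that it can be dropped for compound Poisson exponents with jumps bounded away from zero and a large killing rate. The reciprocal remains infinitely divisible, but it need not be a Gaussian mixture. We then remove the hypothesis altogether, at the price of a power: for every Bernstein function, the reciprocal is a ridge function and all sufficiently high powers of the series solve the van Dantzig problem. Whether the first power always does is left open.
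\end{abstract}

\maketitle

\section{Introduction}

Let $\Pp$ be the set of characteristic functions of real random variables. Following a question of van Dantzig, Lukacs \cite{Lukacs} initiated the study of the class
\[
\D=\{\mathcal F\in\Pp;\ V\mathcal F\in\Pp\},\qquad V\mathcal F(t)=\frac1{\mathcal F(it)},\quad t\in\R,
\]
where $\mathcal F(it)$ is defined by analytic continuation. This class is stable under products and contains $\cos t$, $\sin t/t$ and $e^{-t^2/2}$. Lukacs showed that it contains the set $\D_L$ of even characteristic functions in the Laguerre--P\'olya class. The case of Bessel functions is treated in \cite{Hinds,Jurek,KSW}, and the related notion of a Wald couple is studied by Roynette and Yor \cite{RY}.

Konstantopoulos, Patie and Sarkar \cite[Theorem 4.1]{KPS}, building on Patie \cite{Patie}, found a large family $\D_P\subset\D$ whose members may have non-real zeros. It consists of the functions
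\begin{equation}\label{eq:KPS}
t\mapsto\sum_{n\ge0}\frac{(-1)^nt^{2n}}{\Psi(1)\cdots\Psi(n)},
\end{equation}
where $\Psi$ is the Laplace exponent of a possibly killed spectrally negative L\'evy process, with $\Psi(\frac12)\ge0$ and $\Psi(\infty)=\infty$. More recently, Polson \cite{Polson} proved unconditionally that the normalized Riemann $\xi$ function belongs to $\D$; see also Sra \cite{Sra}. For all these entire solutions, $V\mathcal F$ is a \emph{Gaussian mixture}, that is, $V\mathcal F(t)=\E[e^{-t^2T}]$ for some random variable $T\ge0$. In the case of $\D_P$, the variable $T$ is a first passage time of a self-similar Markov process.

The two halves of the theorem of \cite{KPS} do not have the same scope. By the Wiener--Hopf factorization, $\Psi(u)=(u-\theta)\phi_0(u)$, where $0\le\theta\le\frac12$ and $\phi_0$ is a Bernstein function. It is shown in \cite{KPS} that \eqref{eq:KPS} is a characteristic function for \emph{every} Bernstein function $\phi_0$. The Markov process, on the other hand, is available only when the L\'evy measure of $\phi_0$ has a density which, multiplied by $e^{-\theta r}$, is non-increasing on $(0,\infty)$. The purpose of this paper is to go beyond this restriction.

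Our first aim is to weaken it while keeping the conclusion. Theorem \ref{thm:main} shows that the L\'evy measure may be arbitrary on $[3,\infty)$. It also covers all compound Poisson exponents with jumps bounded away from zero, once the killing rate is large enough. The reciprocal is still infinitely divisible, but it need not be a Gaussian mixture, so these solutions cannot be obtained by subordinating a Brownian motion. The proof expands the new function in an alternating series around a member of $\D_P$. The terms of the wrong sign are then absorbed by comparing Gaussian laws of different variances.

Our second aim is to treat all Bernstein functions. Theorem \ref{thm:ridge} states that the reciprocal always satisfies the ridge inequality, the classical necessary condition for analytic characteristic functions \cite{LO}. We prove this by a downward induction on the order of the derivative. From it we deduce, in Theorem \ref{thm:power}, that all high powers of the series belong to $\D$. This last step is a saddle point argument, modelled on those of De Angelis \cite{DA} and of Bergweiler and Eremenko \cite{BE} for the coefficients of high powers of polynomials. We have not been able to decide whether the first power always belongs to $\D$.

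Section \ref{sec:results} contains the statements and examples. The proofs are gathered in Section \ref{sec:proofs}.

\section{Beyond the class $\D_P$}\label{sec:results}

Let $\Be$ be the set of Bernstein functions that are not identically zero,
\[
\phi(v)=\kappa+dv+\int_0^\infty(1-e^{-vr})\,\mu(\mathrm dr),\qquad v\ge0,
\]
where $\kappa,d\ge0$ and $\int_0^\infty(1\wedge r)\,\mu(\mathrm dr)<\infty$; see \cite{SSV}. To $\phi\in\Be$ we attach the entire functions
\begin{equation}\label{eq:def}
f_\phi(u)=\sum_{n\ge0}\frac{u^n}{n!\,\phi(\frac12)\phi(\frac32)\cdots\phi(n-\frac12)},\qquad
\J_\phi(t)=f_\phi(-t^2),\qquad \I_\phi(t)=f_\phi(t^2).
\end{equation}
Thus $\J_\phi$ is the series \eqref{eq:KPS} for $\Psi(u)=u\phi(u-\frac12)$, and $V\J_\phi=1/\I_\phi$. The shift by $\frac12$ absorbs the parameter $\theta$. For $0<R\le\infty$, put
\[
\Be_R=\{\phi\in\Be;\ e^{r/2}\mu(\mathrm dr)\text{ has a non-increasing density on }(0,R)\}.
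\]
The following proposition locates the class $\D_P$ in this parametrization. Its first item is a slight variation on the corresponding result of \cite{KPS}.

\begin{proposition}\label{prop:dict}
\begin{enumerate}
\item For every $\phi\in\Be$, we have $\J_\phi\in\Pp$.
\item We have $\D_P=\{\J_\phi;\ \phi\in\Be_\infty\}$.
\item Let $0\le\theta\le\frac12$, and let $\phi_0\in\Be$ have L\'evy measure $\mu_0$. Then $(u-\theta)\phi_0(u)=u\phi(u-\frac12)$, $u\ge\frac12$, for some $\phi\in\Be$. If $e^{-\theta r}\mu_0(\mathrm dr)$ has a non-increasing density on $(0,R)$, then $\phi\in\Be_R$.
\end{enumerate}
\end{proposition}

We can now state our extension of the inclusion $\D_P\subset\D$.

\begin{theorem}\label{thm:main}
For each $\delta>0$ there is a constant $C_\delta<\infty$ such that the following holds. Suppose that $\phi\in\Be$ satisfies one of the conditions
\begin{enumerate}
\item[(a)] $\phi\in\Be_3$;
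\item[(b)] $d=0$ and, for some $\delta>0$, $\mu((0,\delta))=0$ and $\kappa\ge C_\delta\,\mu([\delta,\infty))$.
\end{enumerate}
Then $\J_\phi\in\D$, and $1/\I_\phi$ is the characteristic function of an infinitely divisible law. In particular, $\J_\phi/\I_\phi$ is a characteristic function fixed by $V$.
\end{theorem}

The next two results make no assumption on the L\'evy measure. A constant $\phi$ gives a Gaussian characteristic function, and we leave this case out of the first statement.

\begin{theorem}\label{thm:ridge}
Let $\phi\in\Be$ be non-constant. Then $\J_\phi$ has a smallest positive zero $\omega$, this zero is simple, and
\begin{equation}\label{eq:ridge}
|\J_\phi(x+iy)|>\J_\phi(x)\qquad\text{for }|x|\le\omega,\ y\neq0.
\end{equation}
In particular, $\pm\omega$ are the only zeros of $\J_\phi$ in the strip $|\Re w|\le\omega$.
\end{theorem}

\begin{theorem}\label{thm:power}
For every $\phi\in\Be$ there is $m_\phi$ such that $\J_\phi^{\,m}\in\D$ for all integers $m\ge m_\phi$.
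\end{theorem}

\begin{remark}
For Laplace exponents, the fact that the zero of smallest modulus is real and simple is quoted in \cite{KPS} from a working paper of Kuznetsov, Patie and Savov. Theorem \ref{thm:ridge} gives this for every non-constant Bernstein function.
\end{remark}

\begin{remark}
We conjecture that one can always take $m_\phi=1$. We know no counterexample, but our proof gives no bound on $m_\phi$ that is uniform in $\phi$. The number $3$ in Theorem \ref{thm:main} comes from the inequality $4e^{-3/2}<1$ and has not been optimized.
\end{remark}

\subsection{Examples whose reciprocal is not a Gaussian mixture}
Let $0<q<1$, $0<c\le q^{-1/2}$ and $\phi(v)=1-cq^{v+1/2}$, so that $\mu$ is a point mass at $\log(1/q)$. With the usual notation $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$,
\[
\J_\phi(t)=\sum_{n\ge0}\frac{(-1)^nt^{2n}}{n!\,(cq;q)_n}.
\]
By Theorem \ref{thm:main}, this function belongs to $\D$ if $q\le e^{-3}$, and also for any given $q$ if $c$ is small enough. By Theorem \ref{thm:power}, its high powers belong to $\D$ in all cases.

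We claim that $\I_\phi^{-m}$ is not a Gaussian mixture for any $m\ge1$. Euler's expansion of $(cq^{n+1};q)_\infty$ gives
\[
(cq;q)_\infty\,e^{-u}f_\phi(u)=\sum_{k\ge0}(-1)^ka_ke^{-(1-q^k)u},\qquad a_k=\frac{c^kq^{k(k+1)/2}}{(q;q)_k}>0.
\]
Since $1-q^2<2(1-q)$, it follows that, as $u\to\infty$,
\[
f_\phi(u)^{-m}=(cq;q)_\infty^m\,e^{-mu}\Big(1+ma_1e^{-(1-q)u}-(ma_2+o(1))\,e^{-(1-q^2)u}\Big).
\]
Suppose that this is the Laplace transform of a positive measure. The first two terms must then come from atoms at $m$ and $m+1-q$. After these atoms are removed, the Laplace transform is negative for large $u$, which is absurd.

Gaussian mixtures are stable under products and weak limits. Hence no power of $\J_\phi$ is a locally uniform limit of products of members of $\D_L$, members of $\D_P$ and dilations of the normalized $\xi$ function.

\subsection{The range of $\theta$}
By Proposition \ref{prop:dict} and Theorem \ref{thm:power}, the series \eqref{eq:KPS} with $\Psi(u)=(u-\theta)\phi_0(u)$ has a power in $\D$ for every $\phi_0\in\Be$ when $0\le\theta\le\frac12$. This fails for every other $\theta<1$.

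If $\frac12<\theta<1$, take $\phi_0(u)=u$. The series is $\Gamma(1-\theta)t^\theta J_{-\theta}(2t)$, which is unbounded on $(0,\infty)$.

If $\theta<0$, take $\phi_0=1$. The series is $\mathcal F(t)=-\theta\int_0^1e^{-st^2}(1-s)^{-\theta-1}\mathrm ds$, which is positive on $\R$ and of order $t^{-2}$ at infinity. If $V\mathcal F^m$ were the characteristic function of a variable $Y$, then $\E[e^{xY}]=\mathcal F(x)^{-m}$ for all real $x$, by \cite[Theorem 7.1.1]{LukacsBook}. But the moment generating function of a non-degenerate symmetric variable grows at least exponentially.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:dict}}
(1) Let $Z$ be a possibly killed subordinator with Laplace exponent $\phi$ and lifetime $\zeta$. Put $I_t=\int_t^\zeta e^{-Z_r}\mathrm dr$ and $I=I_0$. We recall the argument of Carmona, Petit and Yor \cite{CPY}. For $s>0$ we have $I^s=s\int_0^\zeta e^{-Z_t}I_t^{s-1}\mathrm dt$. On $\{t<\zeta\}$, the variable $e^{Z_t}I_t$ is a copy of $I$ independent of $Z_t$. Hence, by Tonelli's theorem,
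\[
\E[I^s]=\frac{s}{\phi(s)}\,\E[I^{s-1}],\qquad s>0.
\]
Taking $s=1$ and then $s=\frac12$ shows that $\E[I^{-1/2}]<\infty$. Since $(2n)!/n!=4^n\prod_{j=1}^n(j-\frac12)$, iterating gives
\[
\J_\phi(t)=\frac{\E\big[I^{-1/2}\cos(2t\sqrt I)\big]}{\E[I^{-1/2}]},
\]
where termwise integration is justified by $\I_\phi(t)<\infty$. This is a characteristic function.

(2) Let
\[
\Psi(u)=-k+au+du^2+\int_0^\infty(e^{-ur}-1+ur\mathbf 1_{\{r<1\}})\,\Pi(\mathrm dr)
\]
be a Laplace exponent, and write $\overline\Pi(r)=\Pi((r,\infty))$. Then
\[
\Big(\frac{\Psi(u)}u\Big)'=d+\int_0^\infty re^{-ur}\big(k+\overline\Pi(r)\big)\,\mathrm dr.
\]
If $\Psi(\frac12)\ge0$ and $\Psi(\infty)=\infty$, it follows that $\phi(v)=\Psi(v+\frac12)/(v+\frac12)$ is in $\Be$, with $e^{r/2}\mu(\mathrm dr)=(k+\overline\Pi(r))\mathrm dr$. So $\phi\in\Be_\infty$.

Conversely, if $\phi\in\Be_\infty$, the density of $e^{r/2}\mu(\mathrm dr)$ can be written as $k+\overline\Pi$, with $k\ge0$ and $\Pi$ a L\'evy measure. The same formula shows that $u\phi(u-\frac12)=\Psi(u)$ on $[\frac12,\infty)$ for a suitable $a$. Clearly $\Psi(\frac12)\ge0$ and $\Psi(\infty)=\infty$.

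(3) With obvious notation, $\phi_0(u)/u=d_0+\int_0^\infty e^{-ur}(\kappa_0+\overline\mu_0(r))\,\mathrm dr$. Hence $\phi_0(u)-\theta\phi_0(u)/u$ has a completely monotone derivative, and it is positive for $u>\frac12$. It therefore equals $\phi(u-\frac12)$ for some $\phi\in\Be$, and
\[
e^{r/2}\mu(\mathrm dr)=\mu_0(\mathrm dr)+\theta\big(\kappa_0+\overline\mu_0(r)\big)\,\mathrm dr.
\]
If $\mu_0(\mathrm dr)=e^{\theta r}g(r)\mathrm dr$ on $(0,R)$ with $g$ non-increasing, the density of the right-hand side has distributional derivative $e^{\theta r}g'\le0$ there. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We use the following result of \cite{Patie} and \cite[Theorem 4.1]{KPS}, translated by Proposition \ref{prop:dict}(2). \emph{If $\phi_1\in\Be_\infty$, then $1/f_{\phi_1}$ is the Laplace transform of a self-decomposable law on $[0,\infty)$.} In particular, $1/\I_{\phi_1}$ is an infinitely divisible characteristic function, and $f_{\phi_1}(qt^2)/f_{\phi_1}(t^2)$ is a Gaussian mixture for every $0<q<1$.

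We write $\|\nu\|$ for the total mass of a positive measure $\nu$ on $\R$, and $\widehat\nu$ for its Fourier transform.

\subsubsection{An alternating expansion}
Let $\phi\in\Be_R$ with $R<\infty$. We shall take $R=3$ in case (a) and $R=\delta$ in case (b). Let $\mu_R$ be the restriction of $\mu$ to $[R,\infty)$, and put
\[
\phi_1(v)=\phi(v)+\int e^{-vr}\mu_R(\mathrm dr),\qquad g=f_{\phi_1}.
\]
Then $\phi_1$ is a Bernstein function with L\'evy measure $\mu-\mu_R$, so $\phi_1\in\Be_\infty$. Let $U_1$ be the measure on $[0,\infty)$ with Laplace transform $1/\phi_1$. Let $p$ be the image of $e^{r/2}(\mu_R*U_1)(\mathrm dr)$ under $r\mapsto q=e^{-r}$. This measure is carried by $(0,e^{-R}]$, and
\[
\phi(j-\tfrac12)=\phi_1(j-\tfrac12)(1-\pi_j),\qquad \pi_j=\int q^j\,p(\mathrm dq),\qquad j\ge1.
\]
Since $\phi(\frac12)>0$, we have $\pi_1<1$. Also $\pi_{j+1}\le e^{-R}\pi_j$. So the products $\Lambda_n=\prod_{j>n}(1-\pi_j)$ converge and are positive. The $n$th Taylor coefficient of $\Lambda_0f_\phi$ is $\Lambda_n$ times that of $g$.

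Write $Q_0=1$ and $Q_i=q_1\cdots q_i$. Summing geometric series gives
\[
\sum_{j_1>\dots>j_k>n}q_1^{j_1}\cdots q_k^{j_k}=Q_k^{\,n}\prod_{i=1}^k\frac{Q_i}{1-Q_i}.
\]
Expanding the product $\Lambda_n$, we obtain
\[
\Lambda_0f_\phi(u)=\sum_{k\ge0}(-1)^k\int g(Q_ku)\prod_{i=1}^k\frac{Q_i}{1-Q_i}\,p(\mathrm dq_1)\cdots p(\mathrm dq_k).
\]
The rearrangement is legitimate, as the sum of the absolute values of all terms is at most $g(|u|)\prod_j(1+\pi_j)$.

Let $\gamma_q$ be the probability measure with $\widehat\gamma_q(t)=g(qt^2)/g(t^2)$. Let $M_0=\delta_0$ be the unit mass at $0$ and, for $k\ge1$, define the positive measure
\begin{equation}\label{eq:Mk}
M_k=\int\gamma_{Q_k}\prod_{i=1}^k\frac{Q_i}{1-Q_i}\,p(\mathrm dq_1)\cdots p(\mathrm dq_k).
\end{equation}
Then $M=\sum_{k\ge0}(-1)^kM_k$ converges in total variation, and
\begin{equation}\label{eq:M}
\widehat M(t)=\Lambda_0\,\frac{\I_\phi(t)}{\I_{\phi_1}(t)},\qquad \|M_1\|\le\frac{\pi_1}{1-e^{-R}}.
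\end{equation}

\subsubsection{A factorization}
\begin{lemma}\label{lem:fact}
Put $P=M_1/2$. Suppose that $\|P\|<1$ and that
\begin{equation}\label{eq:dom}
M_2+M_4+M_6+\cdots\le\sum_{j\ge1}c_jP^{*j}\quad\text{for some }c_j\ge0\text{ with }\sum_{j\ge1}c_j\le1.
\end{equation}
Then $1/\I_\phi$ is an infinitely divisible characteristic function.
\end{lemma}

\begin{proof}
Let $G=\sum_{j\ge0}P^{*j}$, which is the convolution inverse of $\delta_0-P$. Put
\[
N=\delta_0-M*G=(P-M_2+M_3-M_4+\cdots)*G.
\]
Since $P^{*j}*G\le P*G$ for $j\ge1$, the hypothesis \eqref{eq:dom} gives $N\ge0$. Moreover $\widehat M=(1-\widehat P)(1-\widehat N)$. At $t=0$ this reads $\Lambda_0=(1-\|P\|)(1-\|N\|)$, so $\|N\|<1$. By \eqref{eq:M},
\[
\frac1{\I_\phi(t)}=\frac1{\I_{\phi_1}(t)}\cdot\frac{1-\|P\|}{1-\widehat P(t)}\cdot\frac{1-\|N\|}{1-\widehat N(t)}.
\]
The last two factors are characteristic functions of compound geometric laws. So all three factors are infinitely divisible characteristic functions.
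\end{proof}

In view of Proposition \ref{prop:dict}(1), it remains to check the hypotheses of this lemma. Let $\mathcal N_s$ be the centred Gaussian law with Fourier transform $e^{-st^2}$. Comparing densities gives
\begin{equation}\label{eq:gauss}
\mathcal N_{cs}\le c^{-1/2}\,\mathcal N_s,\qquad 0<c\le1,\ s>0,
\end{equation}
and this also holds for $\mathcal N_0=\delta_0$.

\subsubsection{Case (a)}
By \eqref{eq:M}, $\|P\|<1$. For $0<c\le1$, let $\gamma_q^{(c)}$ be the law with Fourier transform $\widehat\gamma_q(\sqrt c\,t)=g(cqt^2)/g(ct^2)$. As $\gamma_q$ is a mixture of the laws $\mathcal N_s$, \eqref{eq:gauss} gives $\gamma_q^{(c)}\le c^{-1/2}\gamma_q$. The Fourier transforms telescope, so that
\[
\gamma_{Q_k}=\gamma_{q_1}^{(Q_0)}*\cdots*\gamma_{q_k}^{(Q_{k-1})}\le\Big(\prod_{i=1}^kQ_{i-1}^{-1/2}\Big)\,\gamma_{q_1}*\cdots*\gamma_{q_k}.
\]
On the other hand, with $\varepsilon=e^{-3/2}$,
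\[
Q_{i-1}^{-1/2}\,\frac{Q_i}{1-Q_i}\le Q_{i-1}^{1/2}\,\frac{q_i}{1-q_i}\le\varepsilon^{i-1}\frac{q_i}{1-q_i}.
\]
Inserting both bounds in \eqref{eq:Mk}, we find
\[
M_k\le\varepsilon^{k(k-1)/2}M_1^{*k}=2^k\varepsilon^{k(k-1)/2}P^{*k}.
\]
For $k=2$ the last coefficient is $4e^{-3/2}<0.9$. For $k\ge4$ it is at most $(2e^{-9/4})^k<4^{-k}$, and $\sum_{k\ge4}4^{-k}<0.01$. This proves \eqref{eq:dom}.

\subsubsection{Case (b)}
Here $\phi_1$ is the constant $\kappa+\mu([\delta,\infty))$. Multiplying $\phi$ by a constant only rescales $t$, so we may assume that $\phi_1=1$. Then $\gamma_q=\mathcal N_{1-q}$. Put
\[
a=1-e^{-\delta},\qquad L=\lceil1/a\rceil,\qquad \tau=\|M_1\|.
\]
By \eqref{eq:M}, $\tau\le\mu([\delta,\infty))/(a\kappa)\le1/(aC_\delta)$. In \eqref{eq:Mk} we bound $Q_i/(1-Q_i)$ by $q_i/(1-q_i)$. We also write
\[
s=1-Q_k\in[a,1],\qquad A_j=\sum_{i\le j}(1-q_i),
\]
so that $\gamma_{Q_k}=\mathcal N_s$ and $\gamma_{q_1}*\cdots*\gamma_{q_j}=\mathcal N_{A_j}$.

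If $k>L$, then $s\le1\le A_L\le L$, and \eqref{eq:gauss} gives
\begin{equation}\label{eq:b1}
M_k\le\sqrt{L/a}\;\tau^{k-L}M_1^{*L}.
\end{equation}
If $2\le k\le L$, then $A_k-s\ge(1-q_1)(1-q_2)\ge a^2$. The ratio of the densities of $\mathcal N_s$ and $\mathcal N_{A_k}$ at $x$ is therefore at most $\sqrt{L/a}\,e^{-a^2x^2/(4L)}$. This is less than $2^{-L-2}$ outside a bounded interval depending only on $\delta$. On that interval, $\mathcal N_s\le B\,\mathcal N_{A_1}$ for a constant $B$ depending only on $\delta$. Hence
\begin{equation}\label{eq:b2}
M_k\le2^{-L-2}M_1^{*k}+B\,\tau^{k-1}M_1.
\end{equation}
Summing \eqref{eq:b1} and \eqref{eq:b2} gives a bound of the form \eqref{eq:dom} with $\sum_jc_j\le\frac12+O(\tau)$ as $\tau\to0$, where the implied constant depends only on $\delta$. So Lemma \ref{lem:fact} applies when $C_\delta$ is large enough. \qed

\subsection{Proof of Theorem \ref{thm:ridge}}
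Let $f_k$ be the $k$th derivative of $f_\phi$, and put $b_k=\phi(k+\frac12)$. Then
\[
f_k(u)=\sum_{n\ge0}\frac{u^n}{n!\,b_0\cdots b_{n+k-1}}.
\]
The $n$th coefficient of $f_k$ is $b_{n+k}$ times that of $f_{k+1}$. Let $U$ be the measure on $[0,\infty)$ with Laplace transform $1/\phi$. Comparing coefficients, we get, for all complex $u$,
\begin{align}
f_k(u)&=b_kf_{k+1}(u)+d\,uf_{k+1}'(u)+\int\big(f_{k+1}(u)-f_{k+1}(e^{-r}u)\big)\,e^{-(k+1/2)r}\mu(\mathrm dr),\label{eq:A}\\
f_{k+1}(u)&=\int f_k(e^{-r}u)\,e^{-(k+1/2)r}\,U(\mathrm dr).\label{eq:B}
\end{align}

\subsubsection{The first real zero}
Let $\omega_k\in(0,\infty]$ be the infimum of the positive zeros of $x\mapsto f_k(-x^2)$. By \eqref{eq:B}, $\omega_k\le\omega_{k+1}$.

If $\omega_0=\infty$, then $u\mapsto f_0(-u)$ is completely monotone on $[0,\infty)$. Hence $f_1(0)^2\le f_0(0)f_2(0)$, that is, $b_1\le b_0$. This is impossible, because a non-constant Bernstein function is strictly increasing. So $\omega=\omega_0$ is finite.

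Since $\phi$ is non-constant, $U$ charges $(0,\infty)$, and \eqref{eq:B} gives $f_1(-\omega^2)>0$. Thus $\omega$ is a simple zero of $\J_\phi$, and $\omega_1>\omega$.

\subsubsection{The downward induction}
Put $\psi_k=f_k/f_{k+1}$.

\begin{lemma}\label{lem:ind}
Let $w=x+iy$ with $y\ne0$, and let $k\ge0$.
\begin{enumerate}
\item If $|x|<\omega_k$, then $f_k(-sw^2)\ne0$ for $0\le s\le1$, and the function
\[
\ell_k(s)=\log\frac{|f_k(-sw^2)|}{f_k(-sx^2)}
\]
has a positive derivative on $[0,1]$.
\item If $|x|<\omega_{k+1}$, then $\Re\psi_k(-sw^2)>\psi_k(-sx^2)$ for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w$. Wherever $\ell_k$ is defined,
\begin{equation}\label{eq:ell}
\ell_k'(s)=\frac{x^2}{\psi_k(-sx^2)}-\Re\frac{w^2}{\psi_k(-sw^2)}.
\end{equation}
As $k\to\infty$, $f_k(u)/f_k(0)$ converges locally uniformly to $e^{u/\phi(\infty)}$, with $1/\infty=0$. Indeed, its coefficients converge and are dominated by those of $e^{u/b_0}$. The limit has no zeros, so $b_k/\psi_k\to1$ locally uniformly. Therefore $b_k\ell_k'\to x^2-\Re w^2=y^2$ uniformly on $[0,1]$, and (1) holds for all large $k$. It remains to show that (1) for $k+1$ implies (2) for $k$, and that (2) for $k$ implies (1) for $k$.

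Assume (1) for $k+1$, and let $|x|<\omega_{k+1}$ and $0<s\le1$. Dividing \eqref{eq:A} by $f_{k+1}$, we obtain
\begin{multline*}
\Re\psi_k(-sw^2)-\psi_k(-sx^2)=d\,s\,\ell_{k+1}'(s)\\
+\int\left(\frac{f_{k+1}(-e^{-r}sx^2)}{f_{k+1}(-sx^2)}-\Re\frac{f_{k+1}(-e^{-r}sw^2)}{f_{k+1}(-sw^2)}\right)e^{-(k+1/2)r}\mu(\mathrm dr).
\end{multline*}
The first ratio in the integrand is positive. The modulus of the second equals the first multiplied by $\exp(\ell_{k+1}(e^{-r}s)-\ell_{k+1}(s))$, which is less than $1$. So the integrand is positive. Since $d$ and $\mu$ do not both vanish, (2) follows.

Now assume (2) for $k$, and let $|x|<\omega_k$ and $0<s\le1$. Then $a=\psi_k(-sx^2)$ is positive and $\Re\psi_k(-sw^2)>a$. In particular $f_k(-sw^2)\neq0$. Moreover, $1/\psi_k(-sw^2)$ lies in the open disc with centre $1/(2a)$ and radius $1/(2a)$. Consequently
\[
\Re\frac{w^2}{\psi_k(-sw^2)}<\frac{\Re w^2+|w|^2}{2a}=\frac{x^2}a.
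\]
By \eqref{eq:ell}, $\ell_k'(s)>0$. Finally $\ell_k'(0)=y^2/b_k>0$, and (1) follows.
\end{proof}

For $|x|<\omega$, the inequality \eqref{eq:ridge} is the statement $\ell_0(1)>\ell_0(0)=0$. For $|x|=\omega<\omega_1$, the lemma gives $f_1(-w^2)\ne0$ and $\Re\psi_0(-w^2)>\psi_0(-\omega^2)=0$. Hence $\J_\phi(w)\neq0$, which is \eqref{eq:ridge} in this case. \qed

\subsection{Proof of Theorem \ref{thm:power}}
We may assume that $\phi$ is non-constant. We keep the notation of the previous proof and write $\J=\J_\phi$. Below, $c$ and $C$ are positive constants that do not depend on $x$, $y$ or $m$.

By Theorem \ref{thm:ridge}, $K=-\log\J$, with $K(0)=0$, is analytic in the strip $|\Re w|<\omega$. Also, the entire function $h(w)=\J(w)/(\omega-w)$ has no zeros in $0\le\Re w\le\omega$.

\subsubsection{A uniform ridge inequality}
\begin{lemma}\label{lem:unif}
There is $\beta>0$ such that, for $0\le x<\omega$ and $y\in\R$,
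\[
H(x,y):=\log\frac{|\J(x+iy)|}{\J(x)}\ge\beta\log\Big(1+\frac{y^2}{(\omega-x)^2}\Big).
\]
\end{lemma}

\begin{proof}
We first treat large $|y|$. Let $w=x+iy$ with $0\le x\le\omega$. We bound from below the two factors of $\J(w)=f_1(-w^2)\psi_0(-w^2)$.

For $u\ge0$, comparing coefficients gives $0\le f_{1+j}(u)\le b_0^{-j}f_1(u)$. By Taylor's formula,
\[
|f_1(u+iv)|\ge(2-e^{|v|/b_0})f_1(u)\ge\tfrac12f_1(u)\ge cu\qquad\text{for }|v|\le b_0/4.
\]
Take $s=b_0/(8\omega|y|)$. For large $|y|$ we have $s\le1$, $|\Im(sw^2)|\le b_0/4$ and $\Re(-sw^2)\ge c|y|$. Lemma \ref{lem:ind} gives $\ell_1(1)\ge\ell_1(s)$, and $f_1$ lies between two positive constants on $[-\omega^2,0]$. Hence
\[
|f_1(-w^2)|\ge c\,|f_1(-sw^2)|\ge c|y|.
\]

Next, fix $\omega'\in(\omega,\omega_1)$. By Lemma \ref{lem:ind}, $\psi_0(-w^2)$ is analytic in the strip $|\Re w|<\omega'$, and its real part is bounded below there, say by $-C$. So $1/(\psi_0(-w^2)+C+1)$ is bounded and analytic in this strip. The ratio $1/b_n$ of the $n$th coefficients of $f_1$ and $f_0$ tends to $1/\phi(\infty)$, and these coefficients are positive. It follows that $\psi_0(y^2)\to\phi(\infty)\in(0,\infty]$ as $|y|\to\infty$. By Montel's theorem \cite[\S5.23]{Tit}, a bounded analytic function on a strip that has a limit along one interior line has the same limit, uniformly, in every smaller strip. Thus $|\psi_0(-w^2)|\ge c$ for $0\le x\le\omega$ and large $|y|$.

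Since $\J(x)\le C(\omega-x)$, these two bounds give $e^{H(x,y)}\ge c|y|/(\omega-x)$. This proves the lemma, with any $\beta\le\frac14$, for $|y|\ge A$, where $A$ is a large constant.

Now let $|y|\le A$. The function $H$ is even in $y$, vanishes at $y=0$, and satisfies $\partial_y^2H=\Re K''(x+iy)$. As $K''(0)=2/b_0$, we have $H(x,y)\ge y^2/(2b_0)$ near the origin. Lemma \ref{lem:ind} gives $H(x,y)\ge H(\sqrt s\,x,\sqrt s\,y)$ for $0\le s\le1$. Choosing a fixed small $s$, we get
\[
H(x,y)\ge cy^2.
\]
On the other hand, $\log|h(x+iy)|$ is smooth and even in $y$ on $[0,\omega]\times[-A,A]$, so that
\[
H(x,y)\ge\frac12\log\Big(1+\frac{y^2}{(\omega-x)^2}\Big)-Cy^2.
\]
A convex combination of the last two inequalities cancels the terms $cy^2$ and $-Cy^2$, and completes the proof.
\end{proof}

\subsubsection{End of the proof}
Let $m\ge1/\beta$ be an integer. By Lemma \ref{lem:unif}, $\I_\phi^{-m}$ is integrable on $\R$. Since it is continuous and equals $1$ at $0$, it is a characteristic function as soon as the even function
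\[
\rho_m(\lambda)=\frac1{2\pi}\int_\R e^{-i\lambda y}\J(iy)^{-m}\,\mathrm dy
\]
is non-negative.

Let $\lambda\ge0$. Since $K'(0)=0$ and $K'(x)\to\infty$ as $x\uparrow\omega$, there is $x\in[0,\omega)$ with $mK'(x)=\lambda$. Put $\Delta=\omega-x$ and
\[
S_x(y)=K(x+i\Delta y)-K(x)-i\Delta yK'(x).
\]
Lemma \ref{lem:unif} allows us to move the line of integration to $\Re w=x$. After a change of variable, this gives
\begin{equation}\label{eq:saddle}
\rho_m(\lambda)=\frac{\Delta\,e^{mK(x)-\lambda x}}{2\pi\sqrt m}\int_\R e^{mS_x(y/\sqrt m)}\,\mathrm dy.
\end{equation}

Since $K(w)=-\log(\omega-w)-\log h(w)$, the quantities $\Delta^2K''(x)$ and $\Delta^3K'''(x+i\Delta y)$ are bounded for $0\le x<\omega$ and $|y|\le1$. Hence, uniformly in $x$,
\[
S_x(y)=-\tfrac12\sigma_x^2y^2+O(|y|^3)\quad\text{for }|y|\le1,\qquad \sigma_x^2=\Delta^2K''(x)\le C.
\]
Lemma \ref{lem:unif} says that $\Re S_x(y)\le-\beta\log(1+y^2)$. Letting $y\to0$ gives $\sigma_x^2\ge2\beta$. The same inequality bounds the modulus of the integrand in \eqref{eq:saddle} by
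\[
(1+y^2/m)^{-\beta m}\le(1+\beta y^2)^{-1}.
\]
By dominated convergence,
\[
\lim_{m\to\infty}\ \sup_{0\le x<\omega}\left|\int_\R e^{mS_x(y/\sqrt m)}\,\mathrm dy-\frac{\sqrt{2\pi}}{\sigma_x}\right|=0.
\]
As $\sigma_x$ is bounded, there is $m_\phi$ such that $\rho_m>0$ on $\R$ for all $m\ge m_\phi$. For such $m$ we have $V\J^m\in\Pp$, while $\J^m\in\Pp$ by Proposition \ref{prop:dict}. Hence $\J^m\in\D$. \qed

\end{document}
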